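\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\kk}{\boldsymbol{k}}
\newcommand{\veta}{\boldsymbol{\eta}}

\title[Limits of multiple harmonic $q$-sums at roots of unity]{A short proof of Tasaka's limit theorem for colored multiple harmonic $q$-sums at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tasaka showed that the finite and symmetric colored multiple zeta values are the algebraic and analytic limits of multiple harmonic $q$-sums of level $N$ at roots of unity.
We give a short elementary proof, with an explicit exponent in the error term.
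The analytic part rests on a single lemma.
Cutting the $q$-sum at two different points shows that the polynomial which defines the symmetric value is periodic, and hence constant.
\end{abstract}

\maketitle

\section{Introduction}

A conjecture of Kaneko and Zagier \cite{KZ} predicts that the $\Q$-linear relations among finite multiple zeta values are exactly those among symmetric multiple zeta values.
Bachmann, Takeyama and Tasaka \cite{BTT18} traced both families back to one object, a multiple harmonic $q$-sum at a root of unity, and Tasaka \cite{T} carried this over to every level $N$.
For $\kk=(k_1,\ldots,k_r)\in\Z_{>0}^r$ and a tuple $\veta=(\eta_1,\ldots,\eta_r)$ of $N$-th roots of unity, write $w=\binom{\veta}{\kk}$ and
\begin{equation}\label{eq:z}
z_m(w;q)=\sum_{m>n_1>\cdots>n_r>0}\ \prod_{a=1}^r\frac{\eta_a^{n_a}}{[n_a]_q^{k_a}},\qquad [n]_q=\frac{1-q^n}{1-q}.
\end{equation}
Tasaka's main theorem has an analytic and an algebraic part \cite[Theorems 3.8 and 4.2]{T}.
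The first says that $z_m(w;e^{2\pi i/m})$ tends to the symmetric colored multiple zeta value $L^{\mathcal S}_\alpha(w)$ when $m\to\infty$ in a class $\alpha$ modulo $N$.
The second, which is immediate, says that the reductions of these numbers for prime $m$ form the finite colored multiple zeta value $L^{\mathcal A}_\alpha(w)$.

The purpose of this paper is to simplify the proof of the analytic part.
The value $L^{\mathcal S}_\alpha(w)$ is defined as a polynomial in a variable $T$.
In Theorem \ref{thm:S} we show that it is constant and that
\[
z_m\big(w;e^{\frac{2\pi i}{m}}\big)=L^{\mathcal S}_\alpha(w)+O\left(\frac{\log^r m}{m}\right)\qquad(m\to\infty,\ m\equiv\alpha \bmod N).
\]
This covers Theorems 2.2, 3.6 and 3.8 of \cite{T}.

The proof in \cite{T}, like the one for $N=1$ in \cite{BTT18}, cuts the range of summation at $m/2$ and then needs three separate inputs.
The first is an estimate for admissible indices, which for conditionally convergent series involves Abel summation inside the multiple sum and five error terms \cite[Lemma 2.3]{T}.
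The second is the evaluation of a cotangent sum up to $O(1/m)$ \cite[Lemma 2.8]{BTT18}.
The third is the independence of $T$, which \cite[\S\S3.2--3.6]{T} derives from iterated integrals and Racinet's regularization relation \cite{R02}.
Related independence statements have also been proved by calculations with words; see \cite[Lemma 2.6]{BTT18}, Singer and Zhao \cite[Proposition 4.3]{SZ}, and Ono, Seki and Yamamoto \cite[\S2.2]{OSY}.

From \cite{BTT18,T} we keep the cutting and reflection of the sum, the termwise comparison with $q=1$, and the reduction to admissible indices by the harmonic product, which goes back to Ihara, Kaneko and Zagier \cite{IKZ}.
We make two changes.
We sum over the \emph{largest} variable first.
Abel summation is then applied only to single sums, and one computation treats all admissible indices.
We also let the cut \emph{move}.
The cuts at $m/3$ and $2m/3$ approximate the same number by the values of the same polynomial at two large arguments, whose difference tends to $\pi i/3$.
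This forces the polynomial to be constant, so the arguments themselves never have to be evaluated.
The second and third inputs thus disappear, and all that we import is the structure of the harmonic algebra, which is needed to define $L^{\mathcal S}_\alpha$.

Section 2 proves the asymptotic formula for a movable cut.
Section 3 deduces the analytic limit from it, and Section 4 records the algebraic limit.

\section{Multiple harmonic $q$-sums}

\subsection{Notations}

Fix $N\ge1$ and let $\mu_N\subset\C$ be the group of $N$-th roots of unity.
We identify an index $\binom{\veta}{\kk}$ of depth $r$ with the word
\[ w=e_{k_1,\eta_1}\cdots e_{k_r,\eta_r}\]
in letters $e_{k,\eta}$ $(k\ge1,\ \eta\in\mu_N)$, and abbreviate $y=e_{1,1}$.
A word is \emph{admissible} if it does not begin with $y$.
For $0\le j\le r$ put
\[ w_{(j)}=e_{k_j,\eta_j}\cdots e_{k_1,\eta_1},\qquad w^{(j)}=e_{k_{j+1},\eta_{j+1}}\cdots e_{k_r,\eta_r}.\]
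The word $\overline{w}$ is obtained from $w$ by conjugating each $\eta_a$.
All nested sums take the value $1$ on the empty word.
Implied constants depend only on the word under consideration.

\subsection{Algebraic setup}

We recall the harmonic regularization; see \cite{H97,IKZ} for $N=1$ and \cite{AK04,R02} in general.
The $\Q$-span $\mathfrak A^1$ of all words is a commutative algebra, with the empty word as unit, under the harmonic product
\[ e_{k,\eta}v\ast e_{l,\xi}v'=e_{k,\eta}(v\ast e_{l,\xi}v')+e_{l,\xi}(e_{k,\eta}v\ast v')+e_{k+l,\eta\xi}(v\ast v').\]
This is the rule for multiplying nested sums: for any complex numbers $f(1),\ldots,f(M-1)$, the linear map
\begin{equation}\label{eq:nested}
w\longmapsto\sum_{M>n_1>\cdots>n_r>0}\ \prod_{a=1}^r\eta_a^{n_a}f(n_a)^{k_a}
\end{equation}
is an algebra homomorphism $\mathfrak A^1\to\C$.
For $f(n)=1/n$ we call it $L_M$.
The \emph{colored multiple zeta value} of an admissible word $w$ is $L(w)=\lim_{M\to\infty}L_M(w)$.

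The admissible words span a subalgebra $\mathfrak A^0$, and $\mathfrak A^1$ is the polynomial ring in $y$ over $\mathfrak A^0$.
The regularized value $L_\ast(w;T)\in\C[T]$ is defined by
\begin{equation}\label{eq:reg}
w=\sum_{d=0}^r v_d\ast y^{\ast d}\quad(v_d\in\mathfrak A^0),\qquad L_\ast(w;T)=\sum_{d=0}^r L(v_d)T^d.
\end{equation}
Here $v_d$ involves only words of depth at most $r-d$.
This follows by induction on the number $s$ of initial letters $y$ of $w$: if $w=yw'$, then $y\ast w'-sw$ is a sum of words of depth at most $r$ with fewer than $s$ initial letters $y$.
Since $w\mapsto\overline w$ is an algebra automorphism which fixes $y$ and preserves $\mathfrak A^0$, we also have $\overline{L_\ast(w;x)}=L_\ast(\overline w;\overline x)$ for $x\in\C$.

\subsection{Partial sums at roots of unity}

Let $m$ be large and $q=e^{2\pi i/m}$.
For $0<n<m$ put
\[ u(n)=\frac{2\pi i/m}{q^n-1}=\frac{\pi}{m}\left(\cot\frac{\pi n}{m}-i\right).\]
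For $M\le m$, let $Z_M$ be the homomorphism \eqref{eq:nested} with $f=u$; it depends on $m$ as well.
As $(q-1)/(2\pi i/m)=1+O(1/m)$, we have
\begin{equation}\label{eq:zZ}
z_m(w;q)=\big(1+O(1/m)\big)Z_m(w).
\end{equation}
The function $u$ satisfies
\begin{equation}\label{eq:u}
u(m-n)=-\overline{u(n)},\qquad u(n)=\frac1n+\frac1m\,\phi\Big(\frac nm\Big),
\end{equation}
where $\phi(x)=\pi\cot\pi x-1/x-\pi i$ is holomorphic for $|x|<1$.
In particular, $\phi$ and $\phi'$ are bounded on $[0,3/4]$.

We call an integer $M$ a \emph{cut} if both $M$ and $M'=m+1-M$ lie in $[m/4,3m/4]$.
Then $M'$ is a cut too, and
\begin{equation}\label{eq:y}
\operatorname{Re}Z_M(y)=\operatorname{Re}Z_{M'}(y)=\log m+O(1),\qquad \operatorname{Im}Z_M(y)=-\pi\,\frac{M-1}{m}.
\end{equation}
Indeed, if $M\le M'$, say, the two real parts differ by $\frac\pi m\sum_{M\le n\le m-M}\cot\frac{\pi n}{m}$, which vanishes by the symmetry $n\leftrightarrow m-n$.
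Their size is read off from \eqref{eq:u}, and every $u(n)$ has imaginary part $-\pi/m$.

\subsection{Asymptotic formula}

Each cut gives an approximation of the whole sum.

\begin{theorem}\label{thm:asym}
Let $w$ be a word of depth $r$.
For every cut $M$, with $T_M=Z_M(y)+\frac{\pi i}{2}$, we have
\begin{align*}
z_m\big(w;e^{\frac{2\pi i}{m}}\big)&=\sum_{j=0}^r(-1)^{k_1+\cdots+k_j}(\eta_1\cdots\eta_j)^m\\
&\quad\times L_\ast\Big(\overline{w_{(j)}};T_M+\frac{\pi i}{2}\Big)L_\ast\Big(w^{(j)};T_M-\frac{\pi i}{2}\Big)+O\left(\frac{\log^r m}{m}\right).
\end{align*}
\end{theorem}

\begin{proof}
Sort the terms of $Z_m(w)$ by the number $j$ of variables $n_a\ge M$, and replace each of these variables by $m-n_a$.
The first identity in \eqref{eq:u} gives
\[
Z_m(w)=\sum_{j=0}^r(-1)^{k_1+\cdots+k_j}(\eta_1\cdots\eta_j)^m\,\overline{Z_{M'}(w_{(j)})}\,Z_M(w^{(j)}).
\]
We have $Z_M(y)=T_M-\frac{\pi i}{2}$, and $\overline{Z_{M'}(y)}=T_M+\frac{\pi i}{2}-\frac{\pi i}{m}$ by \eqref{eq:y}.
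Since $T_M=O(\log m)$ and the degree of $L_\ast$ is at most the depth, Lemma \ref{lem:key} below yields
\begin{align*}
\overline{Z_{M'}(w_{(j)})}&=L_\ast\Big(\overline{w_{(j)}};T_M+\frac{\pi i}{2}\Big)+O\left(\frac{\log^j m}{m}\right),\\
Z_M(w^{(j)})&=L_\ast\Big(w^{(j)};T_M-\frac{\pi i}{2}\Big)+O\left(\frac{\log^{r-j}m}{m}\right).
\end{align*}
These two quantities are $O(\log^j m)$ and $O(\log^{r-j}m)$.
It remains to multiply them and apply \eqref{eq:zZ}.
\end{proof}

\begin{lemma}\label{lem:key}
For every word $w$ of depth $r$ and every cut $M$, we have
\[ Z_M(w)=L_\ast\big(w;Z_M(y)\big)+O\left(\frac{\log^r m}{m}\right).\]
\end{lemma}

\begin{proof}
As $Z_M$ is a homomorphism, \eqref{eq:reg} gives
\[ Z_M(w)-L_\ast\big(w;Z_M(y)\big)=\sum_{d=0}^r\big(Z_M(v_d)-L(v_d)\big)Z_M(y)^d.\]
Here $Z_M(y)=O(\log m)$ and the words in $v_d$ have depth at most $r-d$.
So we may assume that $w$ is admissible and nonempty, with first letter $e_{k,\eta}\ne y$.

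By \eqref{eq:u} we have $u(l)=l^{-1}(1+O(l/m))$ for $0<l<M$.
We claim that, uniformly in the integers $n\ge0$ and $K$,
\begin{equation}\label{eq:single}
\sum_{n<l<K}\frac{\eta^l}{l^k}=O\left(\frac1{n+1}\right),\qquad
\sum_{n<l<M}\eta^l\Big(u(l)^k-\frac1{l^k}\Big)=O\left(\frac{\log m}{m}\right).
\end{equation}
For $k\ge2$ this is clear, the summands being $O(1/l^2)$ and $O(1/(lm))$.
For $k=1$ we have $\eta\ne1$, and it suffices to apply Abel's inequality
\[ \Big|\sum_{l=a}^b\eta^lg(l)\Big|\le\frac{2}{|1-\eta|}\Big(|g(b)|+\sum_{l=a}^{b-1}|g(l+1)-g(l)|\Big)\]
to $g(l)=1/l$ and to $g(l)=\phi(l/m)/m$.
The bracket equals $1/a$ in the first case, and is $O(1/m)$ in the second because $\phi$ and $\phi'$ are bounded.

Now sum over $n_1$ first, with the convention $n_2=0$ if $r=1$.
Writing $S(n)=\sum_{n<l<M}\eta^l/l^k$, we get from the second estimate in \eqref{eq:single}
\[
Z_M(w)=\sum_{M>n_2>\cdots>n_r>0}\Big(S(n_2)+O\Big(\frac{\log m}{m}\Big)\Big)\Big(1+O\Big(\frac{n_2}{m}\Big)\Big)\prod_{a=2}^r\frac{\eta_a^{n_a}}{n_a^{k_a}}.
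\]
By the first estimate, $n_2S(n_2)$ is bounded, so the product of the two brackets is $S(n_2)+O(m^{-1}\log m)$.
Since $\sum 1/(n_2\cdots n_r)=O(\log^{r-1}m)$ over this range, it follows that
\[ Z_M(w)=L_M(w)+O\left(\frac{\log^r m}{m}\right).\]
Finally, the same order of summation shows that, for $K>M$,
\[
L_K(w)-L_M(w)=O\bigg(\sum_{n_2>\cdots>n_r>0}\frac{1}{\max(M,n_2)\,n_2\cdots n_r}\bigg)=O\left(\frac{\log^{r-1}M}{M}\right).
\]
Letting $K\to\infty$, we may therefore replace $L_M(w)$ by $L(w)$.
\end{proof}

\section{Symmetric colored multiple zeta values}

\subsection{Definition}

The main term in Theorem \ref{thm:asym} is a value of the following polynomial, introduced in \cite[Definition 3.1]{T}.

\begin{definition}
For $\alpha\in\Z/N\Z$, the \emph{symmetric colored multiple zeta value} of $w=\binom{\veta}{\kk}$ is
\begin{align*}
L^{\mathcal S}_\alpha(w;T)&=\sum_{j=0}^r(-1)^{k_1+\cdots+k_j}(\eta_1\cdots\eta_j)^\alpha\\
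&\quad\times L_\ast\Big(\overline{w_{(j)}};T+\frac{\pi i}{2}\Big)L_\ast\Big(w^{(j)};T-\frac{\pi i}{2}\Big).
\end{align*}
\end{definition}

\subsection{The analytic limit}

We now compare two cuts.

\begin{theorem}\label{thm:S}
Let $\alpha\in\Z/N\Z$ and let $w$ be a word of depth $r$.
The polynomial $L^{\mathcal S}_\alpha(w;T)$ is a constant $L^{\mathcal S}_\alpha(w)$, and for $m\equiv\alpha\bmod N$ we have
\[ z_m\big(w;e^{\frac{2\pi i}{m}}\big)=L^{\mathcal S}_\alpha(w)+O\left(\frac{\log^r m}{m}\right)\qquad(m\to\infty).\]
In particular, the left side converges to $L^{\mathcal S}_\alpha(w)$ along this class.
\end{theorem}

\begin{proof}
Put $P(T)=L^{\mathcal S}_\alpha(w;T)$, a polynomial of degree at most $r$, and let $m\to\infty$ in the class $\alpha$.
Theorem \ref{thm:asym}, applied to the cuts $M=\lceil m/3\rceil$ and $M'=m+1-M$, gives
\begin{equation}\label{eq:two}
z_m\big(w;e^{\frac{2\pi i}{m}}\big)=P(T_M)+O\left(\frac{\log^r m}{m}\right)=P(T_{M'})+O\left(\frac{\log^r m}{m}\right).
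\end{equation}
By \eqref{eq:y} we have $T_M=\log m+O(1)$ and $T_{M'}=T_M-\frac{\pi i}{3}+O(1/m)$.
Hence the polynomial $P(T)-P(T-\frac{\pi i}{3})$ tends to $0$ along the unbounded sequence $T=T_M$, and so it vanishes identically.
Thus $P$ is a periodic polynomial, that is, a constant, and \eqref{eq:two} is the asserted formula.
\end{proof}

\begin{remark}
Since $L^{\mathcal S}_\alpha(w;T)$ is constant, we are free to evaluate it at $T=\log\frac m\pi+\gamma$, with $\gamma$ Euler's constant.
Doing so for each of the $N$ classes turns Theorem \ref{thm:S} into the asymptotic formula \cite[Theorem 2.2]{T}, and shows that the unspecified power of $\log m$ there can be taken to be the depth.
\end{remark}

\section{Finite colored multiple zeta values}

\subsection{Definition}

Let $\alpha\in(\Z/N\Z)^\times$, and let $p$ run through the primes in the class $\alpha$.
For each $p$ choose a primitive $p$-th root of unity $\zeta_p$, a prime ideal $\mathfrak P$ of $\Z[\mu_{pN}]$ containing $1-\zeta_p$, and an embedding of its residue field in $\overline{\mathbb F}_p$.
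Following \cite[Definition 4.1]{T}, the \emph{finite colored multiple zeta value} of $w$ is
\[ L^{\mathcal A}_\alpha(w)=\big(L_p(w)\bmod\mathfrak P\big)_p\in\prod_p\overline{\mathbb F}_p\Big/\bigoplus_p\overline{\mathbb F}_p.\]

\subsection{The algebraic limit}

This part needs no simplification, and we include the argument of \cite{BTT18,T} for completeness.

\begin{theorem}\label{thm:A}
For $\alpha\in(\Z/N\Z)^\times$ and every word $w$, we have
\[ L^{\mathcal A}_\alpha(w)=\big(z_p(w;\zeta_p)\bmod\mathfrak P\big)_p.\]
\end{theorem}

\begin{proof}
Let $0<n<p$ and choose $n'>0$ with $nn'\equiv1\bmod p$.
Then $[n]_{\zeta_p}$ has the inverse $[n']_{\zeta_p^n}$ in $\Z[\zeta_p]$, and $[n]_{\zeta_p}\equiv n\bmod\mathfrak P$.
So $z_p(w;\zeta_p)$ and $L_p(w)$ are congruent term by term.
\end{proof}

\begin{remark}
The Bradley--Zhao model is obtained by inserting the factors $q^{(k_a-1)n_a}$ in \eqref{eq:z}.
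For this model the two limits are stated in \cite[\S2.2]{T}, with an outline of the changes needed in the proof.
They are in fact consequences of Theorems \ref{thm:S} and \ref{thm:A}.
Because
\[ \frac{q^{(k-1)n}}{[n]_q^k}=\frac1{[n]_q}\left(\frac1{[n]_q}+q-1\right)^{k-1},\]
the two models differ by a fixed $\Z$-linear combination of terms $(q-1)^sz_m(v;q)$ with $s\ge1$.
Such a term is $O(1/m)$ at $q=e^{2\pi i/m}$ by Theorem \ref{thm:S}, and lies in $\mathfrak P$ for $m=p$ and $q=\zeta_p$.
For $N=1$ this recovers \cite[Theorem 2.10]{BTT18}.
\end{remark}

\end{document}
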